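\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

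\title{A Short Proof of the Test for Isolated $j$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourdon, Hashimoto, Keller, Klagsbrun, Lowry-Duda, Morrison, Najman and Shukla reduced the question of whether a non-CM elliptic curve $E/\Q$ yields an isolated point on some $X_1(N)$ to a finite, computable list of points. We give a short proof of this theorem, based on the Chinese remainder theorem and one identity of divisors. We also simplify their application to curves of restricted conductor. Hand arguments replace all of their Riemann--Roch computations, and prime conductors are treated with no upper bound. For the other two conductor ranges, the application still uses their published database search.
\end{abstract}

\maketitle

\section{Introduction}

A closed point of the modular curve $X_1(N)$ is \textbf{isolated} if it moves neither in a linear system nor along an abelian subvariety of positive rank of the Jacobian. It is \textbf{sporadic} if the points of the same or smaller degree are finite in number. The $j$-invariant of such a point is also called isolated or sporadic. The main result of Bourdon et al.\ \cite{BHK} is a test that takes a non-CM $j\in\Q$ and handles all levels $N$ at once. Our purpose is to give it a short proof.

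Fix a non-CM elliptic curve $E/\Q$. A \textbf{point above $E$} is a closed point $x$ of some $X_1(N)$ with $j(x)=j(E)$. For $a\mid N$, let $f\colon X_1(N)\to X_1(a)$ be the map that multiplies the torsion point by $N/a$. We say that $x$ \textbf{descends} to $f(x)$, or to level $a$, if
\[
\deg x=\deg f\cdot\deg f(x).
\]
As in \cite{BHK}, a point is \textbf{primitive} if it descends to no smaller level, and $\cP(E)$ denotes the set of primitive points above $E$.

Let $G\le\GL_2(\widehat\Z)$ be generated by $-I$ and the image of the adelic Galois representation $\rho_E$, and let $G(N)$ be its reduction modulo $N$. Let $m$ be the product of $6$ and the primes $\ell\ge5$ at which $\rho_E$ is not surjective modulo $\ell$. Let $m_0$ be the least positive integer such that the image of $\rho_E$ in $\prod_{\ell\mid m}\GL_2(\Z_\ell)$ contains every matrix congruent to $I$ modulo $m_0$. Both integers exist by Serre's open image theorem \cite{Serre72}.

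\begin{theorem}[Bourdon et al.]\label{thm:main}
Let $E/\Q$ be non-CM, and let $x\in X_1(N)$ be a point above $E$.
\begin{enumerate}
\item The point $x$ descends to exactly one primitive point $x'$. The set $\cP(E)$ is the smallest set containing a descent of every point above $E$.
\item If $x$ is isolated, sporadic or $\PP^1$-isolated, then $x'$ has the same property.
\item The level of every primitive point divides $m_0$. In particular, $\cP(E)$ is finite.
\item If $x$ is $\PP^1$-isolated, then $\deg x$ is at most the genus of $X_1(N)$, and the modular curve $X_{G(N)}$ has positive genus.
\end{enumerate}
Let $\cL(E)$ list the pairs (level, degree) of the primitive points that satisfy both conclusions of \textup{(iv)}. This list is finite and computable. The invariant $j(E)$ is isolated (respectively, sporadic) exactly when, for some $(a,d)\in\cL(E)$, there is an isolated (respectively, sporadic) point of degree $d$ above $E$ on $X_1(a)$.
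\end{theorem}

This collects Theorems 7 and 41 of \cite{BHK}, together with their Theorem 8 for the non-CM curves to which the test applies. The list $\cL(E)$ is the output of their Main Algorithm. Its principal application is \cite[Theorem 2]{BHK}, which we obtain without the bound $3\cdot10^8$ on prime conductors.

\begin{theorem}\label{thm:conductor}
Let $E/\Q$ be a non-CM elliptic curve whose conductor
\begin{itemize}
\item is at most $500000$, or
\item has no prime factor greater than $7$, or
\item is prime.
\end{itemize}
If $j(E)$ is isolated, then it is one of
\[
-140625/8,\qquad -9317,\qquad 351/4,\qquad -162677523113838677.
\]
In this order, these values are attained at $\PP^1$-isolated points of $X_1(21)$, $X_1(37)$, $X_1(28)$ and $X_1(37)$.
\end{theorem}

\begin{remark}
Our proof of Theorem~\ref{thm:main} uses no result of \cite{BHK}. For Theorem~\ref{thm:conductor} the simplification is partial. In the first two conductor ranges we take the values of $\cL(E)$ from the machine search reported in \cite[\S9]{BHK}, which we have neither repeated nor found a way to avoid. Like \cite{BHK}, we cite \cite{Najman,BGRW} for the points of levels $21$ and $28$. It is conjectured that no hypothesis on the conductor is needed \cite[Conjecture 4]{BHK}. Terao \cite{TeraoDeg} derives this from a conjecture of Zywina, and unconditional partial results appear in \cite{BGRW,BE,Bourdon}.
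\end{remark}

\subsection{Key Components of the Proof}
A point $x$ above $E$ determines a set $U_x$ of primitive vectors in $\widehat\Z^2$, and $x$ descends to level $a$ exactly when membership in $U_x$ can be tested modulo $a$. The primitive point of $x$ is then unique for the same reason that a Dirichlet character has a conductor. This replaces the directed graphs, composita of residue fields and case distinctions of \cite[\S5]{BHK}.

For (iv), we write $x=\beta_*\alpha^*y$, where $y$ is a rational point of $X_{G(N)}$ and $\alpha,\beta$ are finite maps. If $y$ moves in a linear system, so does $x$. This replaces the symmetric powers, cyclotomic base change and descent lemma of \cite[\S7]{BHK}.

Four of the points surviving the database search are settled using diamond operators. No equation for $X_1(N)$ and no gonality computation is needed for them.

\subsection{Connection to Earlier Work}
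The description of closed points as orbits is standard; it is used in \cite[\S6]{BHK} and by Nguyen, Yagci and Zhou \cite{NYZ}. The closest work is Terao's. In \cite{TeraoDeg} he treats primitive points through a theory of closures of subgroups, and Section~\ref{sec:primitive} is an elementary substitute for that theory in the tower $X_1(N)$. In \cite{TeraoIso} he generalizes the genus statement in (iv), using divisor and Picard schemes of geometrically disconnected curves. Section~\ref{sec:genus0} takes its correspondence from \cite{BHK} and the idea of pulling back and pushing forward divisors from Terao, but needs only the norm of a function.

Lemma~\ref{lem:pullback} is \cite[Theorem 4.3]{BELOV}, and (iii) goes back to \cite[Theorem 5.1]{BELOV}; we reprove both. Lemma~\ref{lem:SL2} and our use of Tate curves follow Serre \cite[Chapter IV]{Serre68}. Derickx and van Hoeij use diamond operators on $X_1(37)$ in the appendix to \cite{BHK}, where $\PP^1$-isolation is an input.

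\subsection{Outline}
Section~\ref{sec:background} fixes notation. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:primitive}--\ref{sec:validity}, and Theorem~\ref{thm:conductor} in Sections~\ref{sec:prime} and~\ref{sec:remaining}.

\section{Background}\label{sec:background}

\subsection{Isolated Points on Curves}
Let $C/\Q$ be a smooth, projective, geometrically integral curve, and view a closed point $x$ as an effective divisor. It is \textbf{$\PP^1$-isolated} if no other effective divisor is linearly equivalent to it. Equivalently $h^0(x)=1$, which may be checked over $\CC$. It is \textbf{AV-isolated} if there is no abelian subvariety $A\subseteq\Jac(C)$ of positive rank such that all classes in $[x]+A$ are effective. It is \textbf{isolated} if both conditions hold.

A sporadic point is $\PP^1$-isolated. Indeed, if $h^0(x)\ge2$, there is a nonconstant map $C\to\PP^1$ over $\Q$ of degree at most $\deg x$, and its rational fibers contain infinitely many points of degree at most $\deg x$.

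\begin{lemma}\label{lem:pullback}
Let $f\colon C\to D$ be a finite map of such curves, and let $x,y$ be closed points with $x=f^*y$. If $x$ is $\PP^1$-isolated, AV-isolated or sporadic, then $y$ has the same property.
\end{lemma}

\begin{proof}
First, $h^0(y)\le h^0(f^*y)$. Second, $f^*\colon\Jac(D)\to\Jac(C)$ has finite kernel, so it preserves the rank of an abelian subvariety $A$. If the classes in $[y]+A$ are effective, so are those in $[x]+f^*A$. Third, every point over a point of degree at most $\deg y$ has degree at most $\deg f\cdot\deg y=\deg x$.
\end{proof}

\subsection{Closed Points on Modular Curves}\label{ssec:points}
Put
\[
V_\ell=\Z_\ell^2\setminus\ell\Z_\ell^2,\qquad V=\prod_\ell V_\ell\subset\widehat\Z^2.
\]
The reduction $V(N)$ of $V$ modulo $N$ is the set of vectors of order $N$ in $(\Z/N\Z)^2\cong E[N]$. Since the only automorphisms of $E$ are $\pm1$, the geometric fiber of $X_1(N)$ over $j(E)$ is the Galois set $V(N)/\pm1$. Its closed points therefore correspond to the $G$-orbits on $V(N)$. The map $X_1(N)\to X_1(a)$ acts on this fiber by reduction modulo $a$.

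More generally, let $X(N)/\Q$ be the modular curve classifying elliptic curves $E'$ with an isomorphism $E'[N]\to(\Z/N\Z)^2$. For $-I\in K\le\GL_2(\Z/N\Z)$, put $X_K=K\backslash X(N)$. This curve is smooth, projective and integral over $\Q$, and is geometrically integral when $\det K=(\Z/N\Z)^\times$. Its geometric points over $j(E)$ are the cosets $Kg$, on which $\sigma\in\Gal_\Q$ acts by $Kg\mapsto Kg\rho_E(\sigma)^{-1}$. All these curves are unramified over $j(E)$. See \cite[Chapter IV]{DR}.

\subsection{Galois Representations}
We will use the following observation twice.
\begin{equation}\label{eq:transitive}
\text{If $v,w\in V_\ell$ and $v\equiv w \bmod n$, then $w=\gamma v$ for some $\gamma\in\SL_2(\Z_\ell)$ with $\gamma\equiv I\bmod n$.}
\end{equation}
For $\ell\nmid n$ this says that $\SL_2(\Z_\ell)$ is transitive on $V_\ell$. For $\ell\mid n$, choose $u$ with $\det(v,u)=1$ and send the basis $(v,u)$ to $(w,u/\det(w,u))$.

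\begin{lemma}\label{lem:SL2}
The group $G$ contains $\prod_{\ell\nmid m}\SL_2(\Z_\ell)$, embedded with trivial components at the primes dividing $m$.
\end{lemma}

\begin{proof}
Fix $\ell\nmid m$, and let $K\le\GL_2(\Z_\ell)$ consist of the elements of $G$ that are trivial away from $\ell$. Its reduction is normal in $G(\ell)=\GL_2(\F_\ell)$, so it is scalar or contains $\SL_2(\F_\ell)$.

Suppose it is scalar. Then $\PGL_2(\F_\ell)$ is a quotient of $G/K$, hence of $G(n)$ for some $n$ prime to $\ell$. So $\PSL_2(\F_\ell)$ is a composition factor of $G(p)$ for some prime $p\neq\ell$, necessarily odd. By Dickson's classification \cite[\S2]{Serre72}, a nonsolvable subgroup of $\GL_2(\F_p)$ contains $\SL_2(\F_p)$ or has projective image $A_5$. The first case would force $p=\ell$. The second is impossible, because the determinant maps the projective image of $G(p)$ onto $\F_p^\times/\F_p^{\times2}$.

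Thus the closed commutator subgroup of $K$ maps onto $\SL_2(\F_\ell)$. For $\ell\ge5$, no proper closed subgroup of $\SL_2(\Z_\ell)$ does so \cite[IV, \S3.4, Lemma 3]{Serre68}. Hence $\SL_2(\Z_\ell)\subseteq K$, and the lemma follows because $G$ is closed.
\end{proof}

\section{Primitive Points and Periods}\label{sec:primitive}

\begin{definition}
For a point $x\in X_1(N)$ above $E$, let $U_x\subseteq V$ be the preimage of the corresponding orbit in $V(N)$. A positive integer $a$ is a \textbf{period} of a set $U\subseteq V$ if every element of $V$ congruent modulo $a$ to an element of $U$ lies in $U$.
\end{definition}

The set $U_x$ is $G$-stable and has period $N$.

\begin{lemma}\label{lem:descent}
Let $a\mid N$ and $f\colon X_1(N)\to X_1(a)$. Then $x$ descends to level $a$ if and only if $a$ is a period of $U_x$. In that case $x=f^*f(x)$ and $U_x=U_{f(x)}$.
\end{lemma}

\begin{proof}
The divisor $f^*f(x)$ contains $x$ and has degree $\deg f\cdot\deg f(x)$, so descent means that $x=f^*f(x)$. Both divisors are reduced, so they are equal exactly when they have the same geometric points, that is, when $U_x=U_{f(x)}$. Finally, $U_{f(x)}$ consists of the elements of $V$ congruent modulo $a$ to an element of $U_x$.
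\end{proof}

\begin{lemma}\label{lem:gcd}
If $a$ and $b$ are periods of $U$, so is $\gcd(a,b)$.
\end{lemma}

\begin{proof}
Let $v\in U$ and $w\in V$ be congruent modulo $\gcd(a,b)$. Define $u\in V$ by $u_\ell=v_\ell$ if $\ord_\ell a\ge\ord_\ell b$, and $u_\ell=w_\ell$ otherwise. Then $u\equiv v\bmod a$, so $u\in U$. Also $w\equiv u\bmod b$, so $w\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)--(iii)}]
Let $c$ be the least period of $U_x$. By Lemma~\ref{lem:gcd}, the periods of $U_x$ are the multiples of $c$. By Lemma~\ref{lem:descent}, $x$ descends to level $a$ exactly when $c\mid a\mid N$. Its image at that level has the same set $U_x$, so it is primitive exactly when $a=c$. This proves that $x'$ exists and is unique. Minimality holds because a primitive point descends only to itself. Since $x$ is the pullback of $x'$, Lemma~\ref{lem:pullback} gives (ii).

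For (iii), we show that $m_0$ is a period of $U_x$, so that $c\mid m_0$. Let $v\in U_x$ and $w\in V$ be congruent modulo $m_0$. By \eqref{eq:transitive} and the definition of $m_0$, some $g\in G$ has $(gv)_\ell=w_\ell$ for all $\ell\mid m$. By Lemma~\ref{lem:SL2}, another element of $G$ corrects the remaining components without changing these. Thus $w\in Gv\subseteq U_x$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:SL2} serves here only to give the bound $m_0$. Finiteness of $\cP(E)$ needs only \eqref{eq:transitive}, which shows that the level of the open group $G$ is a period of every $U_x$.
\end{remark}

\section{Images of Genus 0}\label{sec:genus0}

\begin{proposition}\label{prop:genus0}
If $X_{G(N)}$ has genus $0$, then no point $x\in X_1(N)$ above $E$ is $\PP^1$-isolated.
\end{proposition}

\begin{proof}
Put $H=G(N)$. Let $x$ correspond to the orbit $Hv$, and let $B$ be the stabilizer of $\{\pm v\}$ in $\GL_2(\Z/N\Z)$. Then $X_B\cong X_1(N)$, with the coset $Bg$ corresponding to $\pm g^{-1}v$. Consider the natural maps
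\[
X_H\xleftarrow{\ \alpha\ }X_{H\cap B}\xrightarrow{\ \beta\ }X_1(N).
\]
The trivial coset is a rational point $y\in X_H$. The divisor $\alpha^*y$ is the sum of the cosets of $H\cap B$ in $H$, and $\beta$ maps these bijectively onto $Hv/\pm1$. Hence
\[
x=\beta_*\alpha^*y.
\]
Since $X_H$ has genus $0$ and a rational point, it is $\PP^1_\Q$. Choose $y'\in X_H(\Q)$ with $j(y')\ne j(E)$, and a function $\varphi$ with divisor $y-y'$. The norm of $\alpha^*\varphi$ along $\beta$ has divisor $x-\beta_*\alpha^*y'$. So $x$ is linearly equivalent to an effective divisor lying over a different $j$-invariant.
\end{proof}

The norm is taken in a finite extension of function fields over $\Q$, so it does not matter that $X_{H\cap B}$ may be geometrically disconnected.

\section{Validity of the Test}\label{sec:validity}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Riemann--Roch, $h^0(x)\ge2$ whenever $\deg x$ exceeds the genus. Together with Proposition~\ref{prop:genus0}, this proves (iv).

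If $x$ is isolated or sporadic, then so is $x'$ by (ii). In either case $x'$ is $\PP^1$-isolated, so its level and degree appear in $\cL(E)$ by (iv). The converse holds by definition.

Finally, Zywina's algorithm \cite{Zywina} computes the image of $\rho_E$ as the preimage of a finite matrix group, which determines $m_0$ and $G(m_0)$. For each $a\mid m_0$, list the $G(a)$-orbits on $V(a)$ whose least period is $a$. These are the primitive points, and their degrees are their sizes modulo $\pm1$. The two genera in (iv) are computed from the groups by Riemann--Hurwitz.
\end{proof}

\section{Curves of Prime Conductor}\label{sec:prime}

We recall the action of inertia on a Tate curve \cite[IV, \S A.1]{Serre68}. Suppose that $\ord_pj(E)=-k<0$. Over $\Q_p$, a quadratic twist of $E$ is a Tate curve $\mathbf G_m/q^{\Z}$ with $\ord_pq=k$. For $\ell\ne p$, let $w_\ell\in V_\ell$ generate the Tate module of the roots of unity. Let $G^{(p)}$ be the projection of $G$ to $\prod_{\ell\ne p}\GL_2(\Z_\ell)$. Since $-I\in G$, inertia at $p$ shows that $G^{(p)}$ contains every tuple of transvections
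\begin{equation}\label{eq:tate}
u\longmapsto u+k\,t_\ell\det(w_\ell,u)\,w_\ell,
\end{equation}
with the $t_\ell\in\Z_\ell$ chosen independently.

We also use two classical theorems.
\begin{itemize}
\item If $E/\Q$ has prime conductor $p>37$, then its minimal discriminant is $\pm p$ or $-p^2$, so $k\le2$. This is due to Mestre and Oesterl\'e \cite{MO}, given modularity \cite{Wiles}.
\item If $E/\Q$ is semistable, then $\rho_E$ is surjective modulo every prime $\ell\ge11$ \cite[Theorem 4]{Mazur}.
\end{itemize}

\begin{proposition}\label{prop:prime}
If $E$ has prime conductor $p>37$, then no point above $E$ is $\PP^1$-isolated.
\end{proposition}

\begin{proof}
Fix $\ell\ne p$, and write $T=\Z_\ell^2$ and $w=w_\ell$. Suppose that $\ell^e$ divides $\det(w,gw)$ for all $g\in G$. Then $w$ generates a rational subgroup of $E[\ell^e]$. The quotient curve has conductor $p$ and Tate parameter $q^{\ell^e}$, so $k\ell^e\le2$. Hence there is a conjugate $w'=gw$ for which $k\det(w,w')$ divides $2$ in $\Z_\ell$. In particular, the lattice $L=\Z_\ell w+\Z_\ell w'$ contains $2T$.

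In the basis $(w,w')$, the maps \eqref{eq:tate} and their conjugates by $g$ include $\mat1201$ and $\mat1021$, with trivial components at the other primes different from $p$. These two matrices generate the subgroup of $\SL_2(\Z)$ with even off-diagonal entries and diagonal entries $1$ modulo $4$. Its closure contains every element of $\SL(L)$ that is trivial on $L/4L$. As $8T\subseteq4L$, it contains every $\gamma\in\SL(T)$ with $\gamma\equiv I\bmod8$.

Thus $G^{(p)}$ contains all matrices of determinant $1$ congruent to $I$ modulo $8$. Also $\SL_2(\Z_p)\subseteq G$, by Mazur's theorem and Lemma~\ref{lem:SL2}. By \eqref{eq:transitive}, any two elements of $V$ that are congruent modulo $8$ lie in one $G$-orbit. So every primitive point has level $a\mid8$. These curves $X_1(a)$ have genus $0$, and Theorem~\ref{thm:main}\,(ii) and (iv) finish the proof.
\end{proof}

\section{The Remaining Points}\label{sec:remaining}

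Here is the computation that we import from \cite[\S9]{BHK}. For non-CM curves in the first two conductor ranges of Theorem~\ref{thm:conductor}, the list $\cL(E)$ is empty except as shown in Table~\ref{table}.

\begin{table}[ht]
\begin{tabular}{lc}\toprule
$j(E)$ & (level, degree)\\\midrule
$-140625/8$ & $(21,3)$\\
$351/4$ & $(28,9)$\\
$-9317$ & $(37,6)$\\
$-162677523113838677$ & $(37,18)$\\
$-882216989/131072$ & $(17,4)$\\
$16778985534208729/81000$ & $(24,4)$\\\bottomrule
\end{tabular}
\medskip
\caption{The nonempty lists $\cL(E)$, without multiplicities.}\label{table}
\end{table}

For $d$ prime to $N$, the diamond operator $\langle d\rangle$ on $X_1(N)$ multiplies the torsion point by $d$. It is defined over $\Q$.

\subsection{Level 37}
The curve $X_0(37)$ has genus $2$ and equation
\[
s^2=-t^6-9t^4-11t^2+37,
\]
and its two noncuspidal rational points have $j$-invariants $-9317$ and $-162677523113838677$; see \cite[\S5]{MSD} and \cite[Table 4]{LR}. The sextic does not vanish at $\pm1$ or $\pm37$, so it has no rational root. Hence no Weierstrass point of $X_0(37)$ is rational.

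\begin{proposition}\label{prop:37}
Let $\pi\colon X_1(37)\to X_0(37)$ be the natural map, and let $y$ be a noncuspidal rational point of $X_0(37)$. Then $h^0(\pi^*y)=1$. In particular, every closed point over $y$ is $\PP^1$-isolated.
\end{proposition}

\begin{proof}
The map $\pi$ is the quotient by the abelian group of diamond operators, and $\pi^*y$ is a single reduced orbit. If $h^0(\pi^*y)>1$, then the complex Riemann--Roch space of $\pi^*y$ contains a nonconstant eigenfunction $\varphi$ for this group, with some character $\chi$. The polar divisor of $\varphi$ is nonzero and invariant, so it is all of $\pi^*y$. Conjugating the coefficients of $\varphi$ gives a function $\bar\varphi$ with the same polar divisor and with character $\chi^{-1}$. Therefore $\varphi\bar\varphi$ is a function on $X_0(37)$ with polar divisor $2y$. This makes $y$ a Weierstrass point, a contradiction.
\end{proof}

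\subsection{Levels 17 and 24}

\begin{lemma}\label{lem:involution}
Let $(N,d)$ be $(17,4)$ or $(24,13)$. A point $x\in X_1(N)$ of degree $4$ above $E$ that is stable under $\langle d\rangle$ is not $\PP^1$-isolated.
\end{lemma}

\begin{proof}
In both cases $X_1(N)$ has genus $5$, and the involution $\langle d\rangle$ has at least eight fixed points. For $N=17$, take the curve with $j=1728$ and a point in one of the two eigenlines of its automorphism $i$; each line gives four points of $X_1(17)$. For $N=24$, write the cusps as pairs $\pm(a,c)$, where $c\in\Z/24\Z$ and $a$ is a unit modulo $\gcd(c,24)$. Each of the values $\gcd(c,24)=2,4,6,12$ gives two cusps, and multiplication by $13$ fixes them.

By Riemann--Hurwitz, the quotient by $\langle d\rangle$ has genus at most $1$. The involution acts freely on $V(N)/\pm1$, so $x$ is the pullback of a divisor of degree $2$ on the quotient. Riemann--Roch on the quotient gives $h^0(x)\ge2$.
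\end{proof}

We use the fact that no elliptic curve over $\Q$ has a rational cyclic isogeny of degree $24$ or $289$ \cite{Mazur,Kenku}. The level $17$ case of the next result is also contained in \cite[Proposition 6.7]{DKM}.

\begin{proposition}\label{prop:discard}
The points described by the last two rows of Table~\ref{table} are not $\PP^1$-isolated.
\end{proposition}

\begin{proof}
Let $x$ be such a point. We check the hypothesis of Lemma~\ref{lem:involution}.

\emph{Level $17$.} Here $j(E)=-17\cdot373^3/2^{17}$, and $E$ has a rational subgroup $C$ of order $17$ \cite[Table 4]{LR}. The group $G(17)$ has an element of order $17$. Otherwise $C$ would have a stable complement, and a curve isogenous to $E$ would have a cyclic $289$-isogeny. This element has orbits of length $17$ on $(E[17]\setminus C)/\pm1$, so $x$ comes from a generator of $C$. Galois acts on these generators, modulo sign, through a subgroup of the cyclic group $(\Z/17\Z)^\times/\pm1$. That subgroup has order $\deg x=4$, so it contains the unique involution, the class of $4$.

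\emph{Level $24$.} Here
\[
j(E)=\frac{(13\cdot47\cdot419)^3}{2^3\cdot3^4\cdot5^3}=\frac{(h+27)(h+3)^3}{h},\qquad h=\frac{3^{10}}{10}.
\]
The second expression is the $j$-map of $X_0(3)$. So $E$ has a rational $3$-isogeny, and hence no rational cyclic subgroup of order $8$. By \eqref{eq:tate} at $p=5$, there is a basis in which $G(24)$ contains $\tau=\mat1301$.

The orbit corresponding to $x$ contains a vector $v=(s,t)$ with $8\nmid t$, since otherwise its reduction modulo $8$ would generate a rational cyclic subgroup of order $8$. The vectors $\tau^nv=(s+3nt,t)$ agree modulo $3$, so no two are negatives of each other. If $t$ were odd, they would give eight geometric points of $x$. Hence $t$ is even and $s$ is odd. Choose $n$ with $nt\equiv4\bmod8$. Then $\tau^nv=(s+12,t)=13v$, so the orbit is stable under multiplication by $13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conductor}]
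Suppose that $j(E)$ is isolated. By Proposition~\ref{prop:prime}, the conductor is not a prime greater than $37$, so it lies in one of the first two ranges. By Theorem~\ref{thm:main}, some row of Table~\ref{table} describes an isolated point above $E$. Proposition~\ref{prop:discard} excludes the last two rows, leaving the four stated values.

Proposition~\ref{prop:37} supplies the $\PP^1$-isolated points on $X_1(37)$. The value $-140625/8$ is attained at a sporadic cubic point of $X_1(21)$ \cite{Najman}, and $351/4$ at an isolated point of degree $9$ on $X_1(28)$ \cite[Theorem 2 and the paragraph following it]{BGRW}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourdon} A.~Bourdon, \emph{On the finiteness of isolated $j$-invariants for $X_1(N)$}, arXiv:2608.19354.

\bibitem{BE} A.~Bourdon and \"O.~Ejder, \emph{Rational isolated $j$-invariants from $X_1(\ell^n)$ and $X_0(\ell^n)$}, arXiv:2506.19560.

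\bibitem{BELOV} A.~Bourdon, \"O.~Ejder, Y.~Liu, F.~Odumodu and B.~Viray, \emph{On the level of modular curves that give rise to isolated $j$-invariants}, Adv. Math. \textbf{357} (2019), 106824.

\bibitem{BGRW} A.~Bourdon, D.~R.~Gill, J.~Rouse and L.~D.~Watson, \emph{Odd degree isolated points on $X_1(N)$ with rational $j$-invariant}, Res. Number Theory \textbf{10} (2024); arXiv:2006.14966.

\bibitem{BHK} A.~Bourdon, S.~Hashimoto, T.~Keller, Z.~Klagsbrun, D.~Lowry-Duda, T.~Morrison, F.~Najman and H.~Shukla, \emph{Towards a classification of isolated $j$-invariants}, with an appendix by M.~Derickx and M.~van Hoeij, Math. Comp. \textbf{94} (2025); arXiv:2311.07740.

\bibitem{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in Modular functions of one variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973.

\bibitem{DKM} M.~Derickx, S.~Kamienny and B.~Mazur, \emph{Rational families of $17$-torsion points of elliptic curves over number fields}, Contemp. Math. \textbf{701} (2018).

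\bibitem{Kenku} M.~A.~Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory \textbf{15} (1982), 199--202.

\bibitem{LR} \'A.~Lozano-Robledo, \emph{On the field of definition of $p$-torsion points on elliptic curves over the rationals}, Math. Ann. \textbf{357} (2013), 279--305.

\bibitem{Mazur} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{MSD} B.~Mazur and P.~Swinnerton-Dyer, \emph{Arithmetic of Weil curves}, Invent. Math. \textbf{25} (1974), 1--61.

\bibitem{MO} J.-F.~Mestre and J.~Oesterl\'e, \emph{Courbes de Weil semi-stables de discriminant une puissance $m$-i\`eme}, J. Reine Angew. Math. \textbf{400} (1989), 173--184.

\bibitem{Najman} F.~Najman, \emph{Torsion of rational elliptic curves over cubic fields and sporadic points on $X_1(n)$}, Math. Res. Lett. \textbf{23} (2016), 245--272.

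\bibitem{NYZ} C.~Nguyen, A.~Yagci and Y.~Zhou, \emph{Local transitivity and entanglement obstructions for primitive points}, arXiv:2601.17559.

\bibitem{Serre68} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{Serre72} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{TeraoIso} K.~Terao, \emph{Isolated points on modular curves}, arXiv:2412.13108.

\bibitem{TeraoDeg} K.~Terao, \emph{Degrees of points with rational $j$-invariant on $X_0(n)$ and $X_1(n)$}, arXiv:2507.13199.

\bibitem{Wiles} A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. \textbf{141} (1995), 443--551.

\bibitem{Zywina} D.~Zywina, \emph{Explicit open images for elliptic curves over $\Q$}, arXiv:2206.14959.

\end{thebibliography}

\end{document}
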